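\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps,pre,nofootinbib]{revtex4-2}

\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{2D hard-disc scattering of mobile breathers in a hexagonal crystal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mobile breathers can scatter through $60^\circ$, and through any
other angle, in the hexagonal model of mica with nearest-neighbour
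Lennard-Jones forces and an egg-box on-site potential. Breather scattering in
this model has so far been seen only in simulations. The proof covers every
well depth ratio between $0.01$ and $0.12$ and gives the collision law: broad,
slow breathers in antiphase behave as elastic hard discs. Any finite number of
breathers may take part, and they keep their shape over distances exceeding any
prescribed power of their width. In one such collision a breather moving along
a crystal axis strikes a stationary one, and the two leave along the other two
axes, both at the incoming speed.
\end{abstract}

\maketitle

Many of the dark tracks in muscovite mica \cite{Ru67} follow the crystal axes
of the potassium layer, and Russell proposed that they record the passage of
localized lattice vibrations. Simulations of a hexagonal model of this layer
found long-lived mobile breathers \cite{MER98,BEL15}. Baj\={a}rs, Eilbeck and
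Leimkuhler \cite{BEL21} then observed that two breathers can survive a
collision and emerge along a different axis. The evidence for this 2D
scattering has remained numerical, up to the recent study \cite{KB26}, and it
gives no rule for the outcome of a collision.

Here we prove that 2D scattering occurs and find such a rule. We work with
broad breathers whose frequency lies just above the phonon band, rather than
the narrow ones excited in the simulations. We construct exact solutions of the
lattice equations in which these breathers follow a prescribed motion of hard
discs, through any finite number of collisions. No numerical input or unproved
spectral assumption is used.

The atom with label $n\in\mathbb{Z}^2$ rests at $n_1\B{e}_1+n_2\B{e}_2$, where
$\B{e}_{1,2}=(1/2,\pm\sqrt3/2)^T$. The third crystal direction is
$\B{e}_0=\B{e}_1+\B{e}_2$, and the corresponding shifts of label are
$h_0=(1,1)$, $h_1=(1,0)$, $h_2=(0,1)$. Let $\B{p}_j$ be a unit normal to
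$\B{e}_j$. For displacements $u\in\ell^2(\mathbb{Z}^2;\mathbb{R}^2)$ the
equation of motion is
\begin{equation}\label{model}
\ddot u=-\nabla\cV(u),\qquad
\cV(u)=\sum_n\Big(U(u_n)+\sum_{j=0}^2W_j(u_{n+h_j}-u_n)\Big),
\end{equation}
where $W_j(d)=V(|\B{e}_j+d|)-V(1)$ and
\begin{equation}
U(u)=\frac29\sum_{j=0}^2\Big(1-\cos\frac{4\pi\B{p}_j\cdot u}{\sqrt3}\Big),
\qquad
V(r)=\epsilon\big(r^{-12}-2r^{-6}+\alpha_3(r^2-1)^3+\alpha_4(r^2-1)^4\big).
\end{equation}
Throughout we assume
\begin{equation}\label{range}
0.01\le\epsilon\le0.12,\qquad |\alpha_3|,|\alpha_4|\le1/4 .
\end{equation}
This includes all five values of $\epsilon$ simulated in \cite{BEL21}. The case
$\alpha_3=\alpha_4=0$ is the model of \cite{KB26}. The cut-off polynomial of
\cite{BEL15,BEL21} has the form above, with
$|\alpha_3|\le14r_c^{-6}(r_c^2-1)^{-3}$ and
$|\alpha_4|\le12r_c^{-6}(r_c^2-1)^{-4}$ by the matching conditions at $r_c$.
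Hence the Hamiltonian of \cite{BEL21} is covered for cut-off radii
$1.6\le r_c<\sqrt3$. We do not treat the weak further-neighbour forces present
at its value $r_c=3$.

Among related studies, Refs.~\cite{MA94,BPP10} prove the existence of
stationary breathers. Refs.~\cite{BW07,WA20} derive formal nonlinear
Schr\"odinger (NLS) approximations for breathers in 2D lattices, and
Ref.~\cite{BW07} finds motion in arbitrary directions and stabilizing
higher-order terms in a scalar hexagonal lattice. Our reduced equations are an
instance of the effective dynamics of MacKay and Sepulchre \cite{MS02}. The
exponential, phase-dependent force between solitons goes back to \cite{KS81}.
Antiphase repulsion is proved for 1D NLS equations in \cite{HL11,Mo24}, and
elastic antiphase collisions of 2D continuum solitons are simulated in
\cite{Al26}. Ref.~\cite{PV24} treats rigorously the collision of two nearly
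equal Zakharov--Kuznetsov waves travelling in the same direction. We know of no
earlier proof that lattice breathers scatter into new directions.

To describe the breathers we need the phonon spectrum and three anharmonic
constants. Put $\omega_0=4\pi/3$, $\mu=54\epsilon$ and
$\omega^2=\omega_0^2+8\mu$. The operator $D=\cV''(0)$ has symbol
\begin{equation}\label{symbol}
D(k)=\omega^2-\frac{16\mu}{3}\sum_j\cos^2\frac{k\cdot h_j}{2}\,
\B{e}_j\B{e}_j^T ,
\end{equation}
so $\omega_0^2\le D\le\omega^2$. Since $\epsilon<\pi^2/81$, we have
$\omega<2\omega_0$. The top of the band is reached only where two of the
cosines vanish, at $M_0=(\pi,\pi)$, $M_1=(0,\pi)$ and $M_2=(\pi,0)$. At $M_j$
the top eigenvalue is simple with eigenvector $\B{p}_j$, and at $M_j+\kappa$ it
is $\omega^2-\mu\,\kappa\cdot S_j\kappa+O(|\kappa|^4)$. Here $S_0=1$, while
$S_1$ and $S_2$ have trace $3$ and determinant $1$.

With $x=r^2-1$ we have
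\[
V/\epsilon=-1+9x^2-(36-\alpha_3)x^3+(96+\alpha_4)x^4-210x^5+406x^6+\dots,
\]
and the quartic part of $U$ is $-(8\pi^4/27)|u|^4$. In the pattern
$u_n=\sum_jy_je^{\ii M_j\cdot n}\B{p}_j$ each bond is stretched by exactly two
of the modes. On it $x=\sqrt3(s+s')+s^2+ss'+s'^2$, where $s,s'$ are $\pm2$
times their amplitudes. The coefficients of $s^4$, $s^2s'^2$ and $s^6$ in
$V/\epsilon$ are $549+9\alpha_3+9\alpha_4$, $3915+36\alpha_3+54\alpha_4$ and
$3204+\alpha_3+18\alpha_4$. The quartic energy per site is therefore
\begin{equation}\label{quartic}
g\sum_jy_j^4+2\beta g\sum_{j<j'}y_j^2y_{j'}^2 ,
\end{equation}
and a single mode has sextic energy $g_6y_0^6$, where
\begin{gather*}
g=g_V-\frac{8\pi^4}{27},\qquad g_V=32(549+9\alpha_3+9\alpha_4)\epsilon,\\
\beta=\frac32+\frac{8(621-18\alpha_3)\epsilon}{g},\qquad
g_6=128(3204+\alpha_3+18\alpha_4)\epsilon+\frac{176\pi^6}{3645}.
\end{gather*}
By (\ref{range}),
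\begin{equation}\label{numbers}
g\ge14537\,\epsilon,\qquad 1.5<\beta<1.85,\qquad g_6\le415400\,\epsilon .
\end{equation}

The envelope will be the Townes profile $Q(X)$, the positive, radially
decreasing solution of $\Delta Q-Q+Q^3=0$ in the plane. We use these known
facts \cite{We,Kw89}. As $r=|X|\to\infty$,
$Q\sim\mathrm{const}\,r^{-1/2}e^{-r}$ and $Q'/Q\to-1$. Also
$\|\nabla Q\|^2=\|Q\|^2=\frac12\int Q^4$, and
$\int f^4\le2\|Q\|^{-2}\|\nabla f\|^2\|f\|^2$ for all $f\in H^1$. The operator
$L_-=1-\Delta-Q^2$ is nonnegative, with kernel spanned by $Q$. The operator
$L_+=1-\Delta-3Q^2$ has kernel spanned by $\partial_1Q,\partial_2Q$ and exactly
one negative eigenvalue, whose eigenfunction is radial. For small $\delta>0$
put
\begin{equation}\label{scales}
\Omega^2=\omega^2+\mu\delta^2,\qquad \tau=2\pi/\Omega,\qquad A_0^2=\mu/(3g).
\end{equation}

Consider $N$ identical elastic discs of unit diameter, with centres
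$\zeta_i(T)$, $T\in\mathbb{R}$, in the Euclidean plane of the labels. Call
their motion \emph{admissible} if
(a) there are finitely many contacts, all of them binary, non-grazing
collisions at distinct times;
(b) the final velocities are distinct; and
(c) the discs can be given phases $\vartheta_i\in\{0,\pi\}$ so that colliding
discs always have different phases.
Every non-grazing collision of two discs is admissible.

\stmt{Theorem}{Assume (\ref{range}), and fix an admissible motion and $K>0$.
For every sufficiently large $p$, and then all sufficiently small $\delta$, put
$v=\delta^p$. There are a number $R_0\sim(2p-4)\log(1/\delta)$, smooth paths
$Z_i(t)$, and an exact solution of (\ref{model}), defined for
$|T|\le\delta^{-K}$ where $T=vt/R_0$, such that
\begin{equation}\label{main}
u_n(t)=\delta A_0(-1)^{n_1+n_2}\sum_{i=1}^N
Q\big(\delta n-Z_i(t)\big)\cos(\Omega t+\vartheta_i)\,\B{p}_0+O(\delta^2)
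\end{equation}
in $\ell^2$, uniformly in $t$. The same holds for $\dot u$ with the cosines
differentiated. As $\delta\to0$, $Z_i/R_0\to\zeta_i(T)$ locally uniformly in
$T$, and $\dot Z_i/v-d\zeta_i/dT\to0$ uniformly outside any fixed neighbourhood
of the collision times.}

Each breather in (\ref{main}) has $\ell^2$ norm of order one. Almost all of the
$O(\delta^2)$ term is a correction to its shape: we shall see that the solution
stays within $v^{7/4}$ of a sum of $N$ accurate single-breather profiles.

In the proof, $x\preceq y$ or $x=\hat O(y)$ means $\|x\|\le\delta^{-C}y$ for
all small $\delta$, with $C$ \emph{independent of} $p$. We use $\succeq$ for
the reverse inequality between positive numbers. Constants and powers of
$\log(1/\delta)$ that depend on $p$ are $\preceq1$. Only finitely many such
estimates occur, so for large $p$ any fixed positive power of $v$ dominates all
the factors $\delta^{-C}$. Brackets $\langle\cdot\rangle$ denote the average
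over one oscillation.

We begin with the properties of a single breather. Seek it in the form
$u_n=Y(\theta,X)$ with $\theta=\Omega t+M_0\cdot n$, $X=\delta(n-ct)$ and
velocity $c=\delta^2\tilde c$. Then (\ref{model}) becomes
\begin{equation}\label{profile}
(\Omega\partial_\theta-\delta^3\tilde c\cdot\nabla)^2Y+\nabla U(Y)
=\sum_j\big[\nabla W_j(Y_j^+-Y)-\nabla W_j(Y-Y_j^-)\big],
\end{equation}
where $Y_j^\pm=Y(\theta+M_0\cdot h_j,X\pm\delta h_j)$. Let $\mathcal F$ be the
class of smooth functions each of whose derivatives is bounded by $e^{-|X|}$
times a polynomial.

\stmt{Lemma 1}{Equation (\ref{profile}) has a formal power series solution
\begin{equation}\label{series}
Y=\delta A_0\Big(Q\cos\theta
-\delta\frac{\omega}{\mu}(\tilde c\cdot X)Q\sin\theta\Big)\B{p}_0
+\sum_{k\ge3}\delta^kY_k ,
\end{equation}
where the $Y_k$ are polynomials in $e^{\pm\ii\theta}$ and $\tilde c$ with
coefficients in $\mathcal F$. It is invariant under
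$(\theta,\tilde c)\to(-\theta,-\tilde c)$, and is odd in $\delta$ when
$\tilde c=0$.}

\pf Expand the shifts and the potentials in Taylor series. At $\delta=0$ the
linear part acts on the harmonic $e^{\ii l\theta}$ as $D(lM_0)-l^2\omega^2$.
Since $D(0)=\omega_0^2$, this is singular only for $l=\pm1$, in the direction
$\B{p}_0$. Write
$Y=\delta A_0\,\mathrm{Re}(Ae^{\ii\theta})\B{p}_0+Y^\perp$. The quadratic
forces of opposite bonds cancel at order $\delta^2$, and $D(k)$ is even about
$0$ and $M_0$. The nonresonant components of (\ref{profile}) therefore
determine $Y^\perp=O(\delta^3)$ recursively, as polynomials in $A$, $\bar A$
and their derivatives. By (\ref{quartic}) and (\ref{scales}) the remaining
equation is
\[
A-\Delta A-|A|^2A=-2\ii\delta(\omega/\mu)\,\tilde c\cdot\nabla A+O(\delta^2).
\]
There is no other term of order $\delta$, because for $\tilde c=0$
(\ref{profile}) is invariant under $(\delta,Y)\to(-\delta,-Y)$.

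Equation (\ref{profile}) is also invariant under $Y\to-Y(\pi-\theta,-X)$, so we
may impose $A(-X)=\overline{A(X)}$. With $A=Q+\sum_{k\ge1}\delta^kA_k$, each
order then requires the inversion of $L_+$ on even functions and of $L_-$ on
odd functions. Both inverses exist. They preserve $\mathcal F$, because
$(1-\Delta)^{-1}$ does and $Q^2f\in\mathcal F$ for $f\in H^\infty$. The
identity $L_-(XQ)=-2\nabla Q$ gives $A_1$, and uniqueness of the series gives
the symmetries. \eop

From now on $Y$ is this series truncated at order $4p$. Its residual in
(\ref{model}) is $\preceq v^4$, as is any fixed derivative of the residual with
respect to the parameters.

The action of the breather at rest is
$I=\Omega\delta^{-2}\int\langle|\partial_\theta Y|^2\rangle dX$. The cubic NLS
equation in 2D is scale invariant and gives no restoring force on the width.
The next lemma shows that the lattice supplies one. It is the
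Vakhitov--Kolokolov condition \cite{VK73} for this family.

\stmt{Lemma 2}{$dI/d\Omega$ has a positive limit as $\delta\to0$.}

\pf For $\tilde c=0$, (\ref{profile}) is the Euler--Lagrange equation of
\[
\bar L=\delta^{-2}\int\Big\langle\tfrac12\Omega^2|\partial_\theta Y|^2-U(Y)
-\sum_jW_j(Y_j^+-Y)\Big\rangle dX .
\]
Hence $dI/d\Omega=d^2\bar L/d\Omega^2+\hat O(v^4)$. The function $\bar L$ is
smooth in $\delta$, with
$\bar L=\frac14\mu A_0^2\|Q\|^2(\delta^2+\lambda\delta^4+O(\delta^6))$.
The limit is thus $\frac12A_0^2\|Q\|^2(1+4\lambda\omega^2/\mu)$, and it is
enough to show $\lambda>0$.

Put $y=\delta A_0Q$ and $\rho=\int Q^6/\|Q\|^2$. The equation for $Q$ gives
$\|\Delta Q\|^2=(\rho-3)\|Q\|^2$ and $\int Q^3\Delta Q=(2-\rho)\|Q\|^2$, so
$\rho\ge3$. By stationarity, $Y_5$ and the resonant part of $Y_3$ do not
contribute to $\lambda$. The other components of $Y_3$ enter quadratically and
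take their stationary values. There are five contributions.

(i) \emph{Dispersion.} By mirror symmetry the cubic force has no $\B{e}_0$
component at leading order. Eliminating that component of the first harmonic
therefore replaces $D$ by its upper branch. By (\ref{symbol}) the quartic term
of this branch is
$\mu[(\kappa_1^4+\kappa_2^4)/12+(\kappa_1^2-\kappa_2^2)^2/16]$, with angular
mean $3\mu|\kappa|^4/32$. The contribution to $\lambda$ is $-3(\rho-3)/32$.

(ii) \emph{Quartic bond energy.} Bonds $j=1,2$ have amplitude
$y(X)+y(X+\delta h_j)$. Expansion about their midpoints gives the energy
$g_V(y^4+\frac14\delta^2y^3\Delta y)\cos^4\theta$. The contribution is
$g_V(\rho-2)/(8g)\ge(\rho-2)/8$.

(iii) \emph{Third harmonic.} Its amplitude $y_3$ enters the averaged density as
$2\omega^2y_3^2-\frac12gy^3y_3$, with stationary value $-g^2y^6/(32\omega^2)$.
The contribution is $-\mu\rho/(72\omega^2)\ge-\rho/576$.

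(iv) \emph{Sextic energy.} The density $-\frac5{16}g_6y^6$ contributes
$-5\mu g_6\rho/(36g^2)\ge-0.015\rho$, by (\ref{numbers}).

(v) \emph{Even harmonics.} The cubic energy couples
$\B{y}_0+\B{y}_2\cos2\theta$ to a source of the form $\B{s}(X)\cos^2\theta$.
The density is
$-\frac12\omega_0^2|\B{y}_0|^2+\frac12\B{s}\cdot\B{y}_0
+\frac14(4\omega^2-\omega_0^2)|\B{y}_2|^2+\frac14\B{s}\cdot\B{y}_2$.
Its stationary value is
$|\B{s}|^2/(8\omega_0^2)-|\B{s}|^2/(16(4\omega^2-\omega_0^2))\ge0$.

Adding, $\lambda\ge(\rho+1)/32-0.017\rho>0$. \eop

The breather also couples to phonons near $M_1$ and $M_2$, which have the same
frequency as those near $M_0$. We must rule out additional zero modes there.
For $S=S_1$ or $S_2$ put $H_\beta=1-\nabla\cdot S\nabla-\beta Q^2$.

\stmt{Lemma 3}{For $1.5<\beta<1.85$, $H_{\beta/3}$ is positive definite and
$H_\beta$ is invertible.}

\pf Both operators have essential spectrum $[1,\infty)$. Let $f^*$ be the
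symmetric decreasing rearrangement of $f$. It preserves the $L^2$ norm, does
not increase $\|\nabla f\|$, and does not decrease $\int Q^2f^2$ \cite{LL}.
Since $\det S=1$, an area-preserving change of variables gives
$\int\nabla f\cdot S\nabla f\ge\|\nabla f^*\|^2$. The first claim follows from
$L_-\ge0$ and $\beta/3<1$.

For the second, $(Q,H_\beta Q)=(5/2-2\beta)\|Q\|^2<0$. It is therefore enough
to show that the form of $H_\beta$ is strictly positive on a subspace of
codimension one. Use the principal axes of $S$, whose eigenvalues $s_1,s_2$ are
$(3\pm\sqrt5)/2$, and separate the parities.

Let $f=X_1F$ be odd in $X_1$; the case of $X_2$ is the same. Regard $|X_1|$ as
the radius in $\mathbb{R}^3$. Up to a constant factor the form becomes the
corresponding form for $F$ on $\mathbb{R}^4$, with matrix
$\mathrm{diag}(s_1,s_1,s_1,s_2)$. The fourth root of its determinant is
$\sqrt{s_1}>0.618$. Nonnegativity of $L_+$ on the first angular harmonic says
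that $\|\nabla F^*\|^2+\|F^*\|^2\ge3\int Q^2F^{*2}$ on $\mathbb{R}^4$. Since
$3\times0.618>\beta$, rearrangement bounds the form below by $0.38\|F\|^2$.

Now let $f$ be even in both variables. Write $f=f_0+f_\perp$, with $f_0$ radial
and $f_\perp$ made of angular harmonics of order at least two. The angular mean
of $|\kappa|^2/(\kappa\cdot(S-0.35)\kappa)$ is $\det(S-0.35)^{-1/2}$, and
$\det(S-0.35)=0.0725>0.269^2$. The Cauchy--Schwarz inequality on circles in
Fourier space gives
\[
\int\nabla f\cdot S\nabla f\ge0.35\|\nabla f\|^2+0.269\|\nabla f_0\|^2
=0.619\|\nabla f_0\|^2+0.35\|\nabla f_\perp\|^2 .
\]
The radial part thus contributes at least
$0.619(f_0,L_+f_0)+0.38\|f_0\|^2$, which is positive on a subspace of
codimension one. On $f_\perp$ the extra centrifugal term gives $L_+\ge3/r^2$,
so this part contributes at least
\begin{equation}\label{weight}
\int\big(0.65+1.05\,r^{-2}-0.8\,Q^2\big)f_\perp^2 .
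\end{equation}

It remains to bound $Q$. A Gaussian $f$ in the inequality for $\int f^4$ gives
$\|Q\|^2\le4\pi$. The function $z=\sqrt r\,Q$ satisfies
$z''=(1-Q^2-1/(4r^2))z<z$. So $(z'+z)e^{-r}$ decreases to zero, and $e^rz$
increases. Consequently
$2\ge\int_0^rz^2+\int_r^\infty z^2\ge\frac12(r^2+r)Q(r)^2$.
The weight in (\ref{weight}), multiplied by $20r^2(1+r)$, is then at least
$13(r^3+r^2)-43r+21$. This is positive, since the tangent at $r=7/9$ gives
$r^3+r^2\ge3.37r-1.55$. \eop

We now turn to collisions. Let $a=(Z_i,\phi_i)_{i\le N}$ collect positions and
phases, let $b=(b_i,\nu_i)_{i\le N}$ be their rates, and put $q=(a,b)$. Let
$u^i(t)$ be the truncated breather with frequency $\Omega+\nu_i$ and velocity
$b_i/\delta$ which at $t=0$ has centre $Z_i/\delta$ and phase
$\vartheta_i+\phi_i$. Its own width parameter is fixed by its frequency through
(\ref{scales}). Put $\Psi(q)=\sum_i(u^i(0),\dot u^i(0))$.

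Define the overlap $\Theta(|Z|)=\int Q^3(X)Q(X-Z)dX$. By dominated convergence,
$\Theta(R)\sim\mathrm{const}\,R^{-1/2}e^{-R}$ and $\Theta'/\Theta\to-1$, and
higher derivatives are $O(\Theta)$. The collision diameter $R_0$ is the large
root of
\begin{equation}\label{R0}
\mu^2\delta^4\,\Theta(R_0)=\omega^2\|Q\|^2v^2 .
\end{equation}
We consider only $q$ with $|b|<v^{1/2}$ and all separations
$|Z_i-Z_{i'}|>R_0-\log(1/\delta)$. A product of the tails of two different
breathers is then $\preceq v^2$. A product of three different tails is
$\preceq v^3$, because the sum of the distances from a point to the vertices of
a triangle is at least half the perimeter.

Let $\Phi$ be the time-$\tau$ map of (\ref{model}). It is symplectic for
$\sigma((u,\dot u),(u',\dot u'))=u\cdot\dot u'-\dot u\cdot u'$, and its
derivatives on $\ell^2\times\ell^2$ are bounded at states of small supremum
norm. Up to $\hat O(v^4)$, the residual of $\sum u^i$ in (\ref{model}) is
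$\cI=\nabla\cV(\sum u^i)-\sum\nabla\cV(u^i)$, which is bounded by products of
two different tails. Hence
\begin{equation}\label{defect}
\Phi(\Psi(q))=\Psi(q^+)+\cD(q),\qquad q^+=(a+\tau b,b),\qquad \cD\preceq v^2 ,
\end{equation}
and each fixed derivative of $\cD$ is also $\preceq v^2$. Write
$\cM(q)=\Phi'(\Psi(q))$, $\xi=\partial_a\Psi$ and $\eta=\partial_b\Psi$. At
$b=0$, differentiation of (\ref{defect}) gives
\begin{equation}\label{jordan}
\cM\xi=\xi+\hat O(v^2),\qquad \cM\eta=\eta+\tau\xi+\hat O(v^2).
\end{equation}
As $\cM$ preserves $\sigma(\xi,\eta)$, it follows that
$\sigma(\xi,\xi)\preceq v^2$.

We next compute the matrix $\sigma(\xi,\eta)$ at $b=0$, up to $\hat O(v^2)$.
Entries linking different breathers are negligible. For one breather the
entries are conserved by the linearized flow, so they do not depend on the
phase and may be averaged over it. Poisson summation then replaces lattice sums
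by integrals, with an error smaller than every power of $\delta$. The entries
mixing position and phase vanish by time reversal at $\phi_i=0$. Thus
$\sigma(\xi,\eta)=m+\hat O(v^2)$, with $m$ constant and block diagonal. By
(\ref{series}) and $\int X_1Q\,\partial_1Q=-\frac12\|Q\|^2$, its blocks are
\begin{equation}\label{mass}
m_Z=-\frac{\omega^2A_0^2\|Q\|^2}{2\mu\delta^2}\big(1+O(\delta)\big),\qquad
m_\phi=\frac{dI}{d\Omega}.
\end{equation}

By Lemma 2, the matrix of $\sigma$ on $G(q)=\operatorname{ran}\Psi'(q)$ has
inverse $\preceq1$, at $b=0$ and hence for $|b|<v^{1/2}$. Phase space therefore
splits into $G(q)$ and its $\sigma$-orthogonal complement $E(q)$. Write the
projection on $E$ as $P=1-\Psi'\Gamma$, where
$\Gamma=(\Gamma^a,\Gamma^b)$ gives the coordinates of the part in $G$. The
operators $P$, $\Gamma$ and their derivatives are $\preceq1$. By
(\ref{defect}), $\cM(q)$ maps $G(q)$ onto $G(q^+)$ up to $\hat O(v^2)$. Being
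symplectic, it does the same for $E$, so
\begin{equation}\label{commute}
P(q^+)\cM(q)-\cM(q)P(q)\preceq v^2 .
\end{equation}

The force between the breathers is the component $\Gamma^b\cD$. At $b=0$,
variation of constants gives
$\sigma(\xi,\cD)=-\tau\langle\partial_a\sum u^i\cdot\cI\rangle+\hat O(v^4)$.
Dropping products of three tails, we obtain
\begin{equation}\label{force}
\Gamma^b\cD=\tau f(a)+\hat O(v^3),\qquad f=m^{-1}\sum_{i<i'}F^{ii'},
\end{equation}
where $F^{ii'}$ is $-\langle\partial_a\sum u^i\cdot\cI\rangle$ computed for the
pair $i,i'$ alone. Being a time average, $F^{ii'}$ depends on the phases only
through $\psi=\phi_i-\phi_{i'}$. By time reversal its position components are
even in $\psi$ and its phase components are odd.

In $\cI$ the terms of order $\delta^2$ cancel, as in Lemma 1. At order
$\delta^3$ the quadratic forces contain only even harmonics and drop out of the
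average. If $y_i$ is the leading amplitude of $u^i$, the leading force on
breather $i$ is therefore minus the derivative, with respect to $(Z_i,\phi_i)$,
of $\sum_n\langle4gy_i^3y_{i'}+6gy_i^2y_{i'}^2\rangle$. The second term carries
a factor $e^{-2R}$, where $R=|Z_i-Z_{i'}|$. Thus
\begin{equation}\label{pair}
F^{ii'}=-\tfrac12\mu A_0^2\delta^2\,\partial_a
\big[\Theta(R)\cos(\psi+\vartheta_i-\vartheta_{i'})\big]
+O(\delta^3R^{C_p}e^{-R}).
\end{equation}
Since the coefficients of $Y$ lie in $\mathcal F$, this expansion may be
differentiated in $a$. Its error is $o(\delta^2\Theta)$ when $R=O(R_0)$.

\stmt{Lemma 4}{The equation $\ddot a=f(a)$ has a solution $a^0$ for
$|T|\le2\delta^{-K}$ with all $\phi_i=0$ and all separations at least
$R_0-O(1)$, whose positions converge as stated in the Theorem. In the time
$s=vt$, the propagator of its variational equation between any two times is
$\preceq1$.}

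\pf Primes on paths denote $d/ds$. By parity the set $\phi=0$ is invariant, and
on it the variational equation splits into position and phase blocks. For an
antiphase pair put $\gamma=R-R_0$ and $\hat n=(Z_i-Z_{i'})/R$. By (\ref{R0}),
(\ref{mass}) and (\ref{pair}), its contribution to $Z_i''$ is
$e^{-\gamma}\hat n+o(1)$ when $\gamma$ is bounded. This contribution and its
gradient are $O(e^{-\gamma/2})$ when $\gamma$ is bounded below.

Choose short disjoint windows in $T$ around the collision times, on which the
radial speed of the colliding discs is bounded away from zero. Choose $d_0>0$
so that all distances between centres exceed $1+2d_0$, except for a colliding
pair within its window. A pair with $R\ge(1+d_0)R_0$ contributes
$\hat O(v^{d_0})$ to $a''$ and to its linearization. The range of $s$ is
$\preceq1$, so such pairs are negligible for large $p$.

Start from the hard-disc positions and velocities before the first window. The
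convergence then holds at all earlier times. Suppose it holds on entry to some
window, and let $L$ be large. While $\gamma\ge L$, $\gamma$ decreases at a rate
bounded below, so the velocities change by $O(e^{-L/2})$. On bounded
$s$-intervals after that, $\hat n$ turns by $O(1/R_0)$, and the equations
converge to
\[
Z_i''=-Z_{i'}''=e^{-\gamma}\hat n,\qquad \gamma''=2e^{-\gamma},
\]
with $\hat n$ constant. These conserve $Z_i'+Z_{i'}'$, the tangential
velocities, and $\gamma'^2+4e^{-\gamma}$. So $\gamma$ returns to $L$ with
$\gamma'$ reversed, after a time that is $o(1)$ in $T$. The velocities then
change by a further $O(e^{-L/2})$. Letting $\delta\to0$ and then $L\to\infty$
gives the elastic collision law. Induction over the windows proves convergence.
After the last window the separations grow linearly, by (b).

In each window we have also obtained $\gamma\ge c|s-s_*|-C$, where $s_*$ is the
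time of closest approach and $c,C>0$ do not depend on $p$. The coefficient
matrix of the position block thus decays exponentially in $|s-s_*|$, and by
Gronwall's inequality its solutions grow at most linearly. In the phase block,
(\ref{pair}) and Lemma 2 give
\[
\psi''=-\chi\psi,\qquad
0<\chi\le C\delta^{-2}e^{-c|s-s_*|/2},\qquad |\chi'|\le C\chi .
\]
The quantity $\psi'^2+(\chi+1)\psi^2$ has bounded logarithmic derivative. It
therefore grows by a factor $\preceq1$ on $|s-s_*|\le(6/c)\log(1/\delta)$.
Outside this interval $\int(1+|s-s_*|)\chi\,ds\le1$, and growth is again
linear. The individual phases follow by two integrations. The fundamental
matrices have determinant one, so their inverses are also $\preceq1$. There are
finitely many windows and free flights, and the omitted $\hat O(v^{d_0})$ terms
are absorbed by Gronwall's inequality. \eop

To pass from this reduced motion to an exact solution we must control the part
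in $E$ for about $1/v$ oscillations. We first study the Floquet spectrum at
\emph{reversible} points, those with $b=0$ and $\phi=0$. The Hermitian form
$\ii\sigma(\bar x,x)$ is the Krein form, whose use for breathers is described
in \cite{Au97}.

\stmt{Lemma 5}{At a reversible point, $P\cM P$ is within $\hat O(v^2)$ of an
operator that is similar to a normal one, by a transformation with condition
number $\preceq1$. The spectrum of that operator lies in
\[
\Sigma^s=[0,1-d],\qquad \Sigma^u=[1+d,2],\qquad
\Sigma^\pm=\{e^{\pm\ii\varphi}:d\le\varphi\le\pi-d\},
\]
with $d\succeq1$ independent of the point. On the spectral subspace of
$\Sigma^\pm$ we have $\pm\ii\sigma(\bar x,x)\succeq\|x\|^2$, and this subspace
is Krein-orthogonal to the other three.}

\pf At a cost $\hat O(v^2)$, replace $\cM$ by the monodromy operator of the
linearization about $\sum u^i(t)$, which is periodic and even in time. That
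equation is $\ddot w+(D+\sB(t))w=0$, where, in operator norm,
\[
\sB=\sB_1\cos\Omega t+\sB_2\cos^2\Omega t+O(\delta^3),\qquad
\sB_1=\cV'''(0)[\mathring u],\quad
\sB_2=\tfrac12\cV''''(0)[\mathring u,\mathring u],
\]
and $\mathring u$ is the leading term of (\ref{main}) at $t=0$.

Let $\Lambda=(\Omega^2-D)^{1/2}$. Its symbol is bounded below by a constant
times $\delta+\min_j|k-M_j|$. Up to $O(\delta^2)$, $\sB_1$ is the product of
the $O(\delta)$ envelope and the operator
$\cV'''(0)[e^{\ii M_0\cdot n}\B{p}_0]$. The latter sends wave vector $k$ to
$k+M_0$ and involves only the bonds $j=1,2$. Each gives a factor
$(e^{\ii k_j}-1)(e^{-\ii(k_j+\pi)}-1)=-2\ii\sin k_j$, which vanishes at all
three maxima. Hence
\begin{equation}\label{null}
\|\sB\Lambda^{-1}\|=\|\Lambda^{-1}\sB\|=O(\delta).
\end{equation}

Let $\cM_0$ be the monodromy for $\sB=0$. As
$\Omega/2<\omega_0\le\sqrt D<\Omega$, the operator $1+\cM_0$ is uniformly
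invertible, and so is $1+\cM$. Since $\cM$ is symplectic and reversible, its
Cayley transform has the form
\[
\cA=(\cM-1)(\cM+1)^{-1}=\begin{pmatrix}0&-\cL_-\\ \cL_+&0\end{pmatrix}
\]
with $\cL_\pm$ self-adjoint. For $\sB=0$ the blocks are
$\cL_\pm^0=D^{\pm1/2}\tan(\tau(\Omega-\sqrt D)/2)$. Each equals $\Lambda^2$
times a smooth positive function of $D$, whose value at $\Omega^2$ is
$\tau\Omega^{\pm1}/(4\Omega)$.

Call an operator negligible if it becomes $O(\delta)$ on multiplication by
$\Lambda^{-1}$ on both sides. Expand $\cA$ in $\sB$ by Duhamel's formula and
the resolvent identity. By (\ref{null}), the sum of the terms with at least two
factors $\sB$ is negligible. So is the error in the first-order term when $D$
is replaced by $\Omega^2$, since that error has a factor $\Lambda^2$ on one
side. Up to negligible terms, then,
\[
\cL_+=\cL_+^0-\frac\tau2\langle\sB\cos^2\Omega t\rangle,\qquad
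\cL_-=\cL_-^0-\frac{\tau}{2\Omega^2}\langle\sB\sin^2\Omega t\rangle .
\]
The term $\sB_1$ averages to zero. With $c_+=3/4$ and $c_-=1/4$ we obtain
\begin{equation}\label{BS}
\tilde\cL_\pm:=(\cL_\pm^0)^{-1/2}\cL_\pm(\cL_\pm^0)^{-1/2}
=1-c_\pm\Lambda^{-1}\sB_2\Lambda^{-1}+O(\delta).
\end{equation}

Up to $O(\delta^3)$, $\sB_2$ is $\delta^2A_0^2\sum_iQ^2(\delta n-Z_i)$ times a
Fourier multiplier. By (\ref{quartic}), the $(\B{p}_j,\B{p}_j)$ entry of this
multiplier at $M_j$ is $4g\beta_j$, where $\beta_0=3$ and
$\beta_1=\beta_2=\beta$. The symbol of $\delta\Lambda^{-1}$ is $O(1/L)$ outside
the discs $k=M_j+\delta\kappa$, $|\kappa|\le L$. On them it converges uniformly
to $[\mu(1+\kappa\cdot S_j\kappa)]^{-1/2}\B{p}_j\B{p}_j^T$. By Poisson
summation, multiplication by $Q^2(\delta n-Z_i)$ acts within each disc as its
continuum counterpart and does not couple different discs, up to $o(1)$
uniformly in $Z_i$. Let $\delta\to0$ and then $L\to\infty$. Up to $o(1)$ in
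norm and a zero summand, $\Lambda^{-1}\sB_2\Lambda^{-1}$ is unitarily
equivalent to
\[
\bigoplus_{j=0}^2\ \frac43\beta_j\sum_i
(1-\nabla\cdot S_j\nabla)^{-1/2}Q^2(X-Z_i)(1-\nabla\cdot S_j\nabla)^{-1/2}.
\]
For each $j$ the summands are translates of one compact operator, and their
mutual products tend to zero in norm. The nonzero eigenvalues therefore
converge to those of $N$ independent copies.

The limit of $\tilde\cL_+$ is thus congruent to $N$ copies of
$L_+\oplus H_\beta\oplus H_\beta$, and that of $\tilde\cL_-$ to $N$ copies of
$L_-\oplus H_{\beta/3}\oplus H_{\beta/3}$. By Lemma 3, exactly $2N$ eigenvalues
of $\tilde\cL_+$ and $N$ eigenvalues of $\tilde\cL_-$ tend to zero. The rest of
each spectrum stays away from zero, and for $\tilde\cL_-$ it is positive.

By (\ref{jordan}), $\cA\xi\preceq v^2$. The $2N$ position columns of $\xi$ are
pure displacements and the $N$ phase columns are pure velocities. After
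multiplication by $(\cL_\pm^0)^{1/2}$ they therefore span the small eigenspaces
up to $\hat O(v^2)$, and the small eigenvalues are $\preceq v^2$. For $x\in E$
we have $\|x\|\le\|P\|\operatorname{dist}(x,G)$. It follows that
\begin{equation}\label{coercive}
\|\cA x\|\succeq\|x\|\quad\text{for }x\in E,\qquad
\dot u\cdot\cL_-\dot u\succeq\|\dot u\|^2\quad\text{for }(0,\dot u)\in E .
\end{equation}

Time reversal preserves $G$, so $E$ is the sum of a space of displacements and
a space of velocities, dual to each other under $\sigma$. Give the velocities
the inner product defined by $\cL_-$, and use it to identify the two spaces.
Then
\[
\hat\cA:=P\cA|_E=\begin{pmatrix}0&-1\\ \mathsf H&0\end{pmatrix}
\]
with $\mathsf H$ self-adjoint. By (\ref{commute}), $[P,\cA]\preceq v^2$, so
(\ref{coercive}) gives $\mathsf H^{\pm1}\preceq1$. Conjugation by
$\mathrm{diag}(|\mathsf H|^{1/2},1)$ makes $\hat\cA$ skew-adjoint where
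$\mathsf H>0$ and self-adjoint where $\mathsf H<0$. The spectral subspaces for
the upper and lower imaginary axes consist of the vectors
$x=(u,\mp\ii\sqrt{\mathsf H}u)$ with $u$ in the positive subspace of
$\mathsf H$. On them $\pm\ii\sigma(\bar x,x)=2(u,\sqrt{\mathsf H}u)$, and the
orthogonality is immediate.

Finally, $\cA$ is within $O(\delta)$ of an operator that is skew-adjoint in the
harmonic energy norm. Its resolvent is thus uniformly bounded at real points
outside $(-1/3,1/3)$. As $[P,\cA]\preceq v^2$, these points are not in the
spectrum of $\hat\cA$. The operator $(1+\hat\cA)(1-\hat\cA)^{-1}P$ has all the
stated properties. \eop

Next we let the parameters drift. The idea is that of the adiabatic theorem
\cite{Ka50}. Slow motion mixes phonons within each arc $\Sigma^\pm$, but this
does not change their Krein form. Below, $\triangle$ is the forward difference
in $l$, and a subscript $l$ means evaluation at $q_l$.

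\stmt{Lemma 6}{Let $J\preceq1/v$. Suppose that the points $q_l$, $|l|\le J$,
have phases $\preceq v^{3/4}$ and rates $\preceq v$, and that
$\triangle q\preceq v$ and $\triangle^2q\preceq v^{7/4}$. Put
$\cN_l=P_{l+1}\cM_lP_l$. Then $w_{l+1}=\cN_lw_l+r_l$ has a real solution
$w=\mathcal Gr$, with $\mathcal G$ linear, continuous in $(q_l)$, and
$\preceq1/v$ in the supremum norm over $l$.}

\pf Extend $q_l$ linearly for a few steps. By Lemma 5 and perturbation, the
resolvent of $\cN_l$ is $\preceq1$ at the point $1$ and on fixed disjoint
contours around the four sets $\Sigma$. Let $\Pi_l$ be any of the four Riesz
projections. Then $\Pi\preceq1$, $\triangle\Pi\preceq v$ and
$\triangle^2\Pi\preceq v^{7/4}$. Solve
\begin{equation}\label{block}
x_{l+1}=\Pi_{l+1}(\cN_lx_l+r_l),\qquad x_l\in\operatorname{ran}\Pi_l ,
\end{equation}
backwards from $x_J=0$ for $\Sigma^u$, and forwards from $x_{-J}=0$ otherwise.

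We claim that the propagators of (\ref{block}) are $\preceq1$. For $\Sigma^s$
and $\Sigma^u$, the $k$-step propagator with frozen coefficients is
$\preceq(1-d/4)^k$. It has norm below $1/4$ for some $k\preceq1$, and
unfreezing changes it by $\hat O(v)$. The claim follows by iteration.

For $\Sigma^\pm$, the form $\pm\ii\sigma(\bar x,x)$ is $\succeq\|x\|^2$ on
$\operatorname{ran}\Pi_l\subset E(q_{l+1})$. In one step, $\cM_l$ preserves the
form exactly. Each of $P_l$, $P_{l+1}$ and $\Pi_{l+1}$ removes a vector
$\preceq v\|x\|$, by (\ref{commute}) and slow variation. For the first two the
removed vector is Krein-orthogonal to what remains. For the third this holds up
to a relative error $\hat O(v^{3/4})$, by Lemma 5. The form thus changes by a
factor $1+\hat O(v^{7/4})$ per step, and by a bounded factor in $2J$ steps.
This proves the claim, and gives $x\preceq v^{-1}\sup\|r\|$.

To remove the coupling between the four parts, let
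$\mathsf S_l=(1-\Pi_l)\mathsf S_l\Pi_l$ solve
\[
\mathsf S_l\cN_l-\cN_l\mathsf S_l=(1-\Pi_l)(1-\Pi_{l+1})\cN_l\Pi_l .
\]
The spectra of the two blocks are separated, so $\mathsf S_l$ is given by a
contour integral of resolvents. Hence $\mathsf S\preceq v$ and
$\triangle\mathsf S\preceq v^{7/4}$. Also
$\Pi_l(1-\Pi_{l+1})\Pi_l=\Pi_l(\triangle\Pi_l)^2\Pi_l\preceq v^2$.
Substitution shows that $\tilde x_l=(1+\mathsf S_l)x_l$ satisfies
\[
\tilde x_{l+1}-\cN_l\tilde x_l
=\Pi_{l+1}r_l+\hat O\big(v^{7/4}\|x_l\|+v\|r_l\|\big).
\]
The sum of the four sequences $\tilde x$ solves the required equation with
error $\preceq v^{3/4}\sup\|r\|$. A Neumann series removes this error, and we
take the real part. Every step is continuous in $(q_l)$. \eop

\noindent\emph{Proof of the Theorem.} Take
$J=\lceil R_0\delta^{-K}/(v\tau)\rceil$. We seek an orbit of $\Phi$ of the form
$\Psi(q_l)+P_lw_l$, $|l|\le J$. With $a^0$ from Lemma 4, write
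\[
q_l=\big(a^0(l\tau),\dot a^0(l\tau)\big)+\mathrm{diag}(1,v)\,z_l .
\]
Let $\mathcal Z$ be the finite-dimensional compact convex set of sequences with
$|z_l|\le v^{3/4}$ and $|\triangle z_l|\le v^{7/4}$. The function $f$ and its
derivatives are $\preceq v^2$. So for $z\in\mathcal Z$ the hypotheses of
Lemma 6 hold, and $e_l:=q_{l+1}-q_l^+\preceq v^{7/4}$. By (\ref{defect}) the
orbit equation reads
\[
\Psi'(q_{l+1})e_l+P_{l+1}w_{l+1}=\cD_l+\cM_lP_lw_l+\cE_l ,
\]
where the Taylor remainder satisfies $\cE_l\preceq|e_l|^2+\|w_l\|^2$ and
$\partial_w\cE_l\preceq\|w_l\|$. It is enough to solve
\begin{align}
w_{l+1}&=\cN_lw_l+P_{l+1}(\cD_l+\cE_l),\label{weq}\\
e_l&=\Gamma_{l+1}(\cD_l+\cM_lP_lw_l+\cE_l).\label{qeq}
\end{align}

Fix $z\in\mathcal Z$ and put $\hat w_l=(1-\cN_l)^{-1}P_{l+1}\cD_l$. Then
$\hat w\preceq v^2$ and $\triangle\hat w\preceq v^3$. Equation (\ref{weq})
holds if
\[
w=\hat w+\mathcal G\big(P_{l+1}\cE_l-\triangle\hat w_l\big)_l .
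\]
On the ball $\sup\|w_l\|\le v^{7/4}$ the right side is $\preceq v^2$ and has
Lipschitz constant $\preceq v^{3/4}$. There is therefore a fixed point
$w\preceq v^2$, depending continuously on $z$.

Insert it into (\ref{qeq}). By (\ref{commute}),
$\Gamma_{l+1}\cM_lP_l\preceq v$. By (\ref{force}), the right side of
(\ref{qeq}) then has $a$-component $\hat O(v^2)$ and $b$-component
$\tau f(a_l)+\hat O(v^3)$. The sampled reference solution satisfies the same
relations, by Taylor's formula. After subtraction, (\ref{qeq}) takes the form
\[
z_{l+1}=\mathsf T_lz_l+r_l(z),\qquad r_l\preceq v^2+v|z_l|^2\preceq v^2 ,
\]
where $\mathsf T_l=1+\hat O(v)$ is the one-step propagator of the variational
equation and $r$ is continuous. Given $z$, solve
$\tilde z_{l+1}=\mathsf T_l\tilde z_l+r_l(z)$ with $\tilde z_0=0$. By Lemma 4,
$\tilde z\preceq Jv^2\preceq v$, and so $\triangle\tilde z\preceq v^2$. Thus
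$z\mapsto\tilde z$ maps $\mathcal Z$ continuously into itself, and Brouwer's
theorem gives a fixed point.

This yields an exact solution of (\ref{model}). During the $l$th period it
stays within $\hat O(v^2)$, and so within $v^{7/4}$, of the sum of free
breathers with parameters $q_l$. These parameters are within $v^{3/4}$ of the
reference solution. Now (\ref{series}) gives (\ref{main}), with $Z_i$ the
positions in Lemma 4. \eop

We can now read off the outcome of each type of collision considered in
\cite{BEL21}. A disc velocity $(c_1,c_2)$ corresponds to the crystal velocity
$(v/\delta)(c_1\B{e}_1+c_2\B{e}_2)$, so in the crystal the discs are ellipses
with axis ratio $\sqrt3$. All angles and speeds below are limits as
$\delta\to0$.

For two breathers approaching along $\pm\B{e}_0$, take disc velocities
$\pm(1,1)$. In an \emph{inline} collision they bounce back. On \emph{parallel}
lines, varying the offset gives outgoing velocities
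$\pm\sqrt2(\cos\varphi,\sin\varphi)$ in any new direction. Every deflection in
$(0^\circ,180^\circ]$ therefore occurs, and $\varphi=0$ turns both breathers
through $60^\circ$. The restriction to crystal directions seen in the
simulations thus does not hold for all breathers of this lattice.

For a \emph{stationary} target, let a disc with velocity $(1,1)$ strike it with
the line of centres along $(0,1)$. The outgoing velocities are $(1,0)$ and
$(0,1)$. In the crystal, in units of $v/\delta$, this is
\begin{equation}
(\B{e}_0,\ 0)\ \longrightarrow\ (\B{e}_1,\ \B{e}_2).
\end{equation}
The breathers leave at $+60^\circ$ and $-60^\circ$, each with the incoming
speed. This is consistent with energy conservation because the effective mass
is anisotropic. In the time-reversed event, two breathers arrive along
\emph{different axes}, one stops, and the other leaves along the third axis.

These results make 2D scattering of long-lived breathers a theorem for the
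nearest-neighbour mica model, with an explicit collision law. Their limits
should be kept in mind. The lattice is infinite, the breathers are broad and
very slow, and we give no numerical thresholds for $p$ or $\delta$. The initial
data are specially prepared: the negative eigenvalue of $H_\beta$ signals an
instability towards the other two polarizations, and the backward solution in
Lemma 6 selects data that avoid it. A corresponding theorem for the narrow,
fast and apparently robust breathers of \cite{BEL21} remains open.

\begin{thebibliography}{99}
\bibitem{Ru67} F.~M. Russell, Phys. Lett. B \textbf{25}, 298 (1967).
\bibitem{MER98} J.~L. Mar\'{\i}n, J.~C. Eilbeck, and F.~M. Russell,
Phys. Lett. A \textbf{248}, 225 (1998).
\bibitem{BEL15} J. Baj\={a}rs, J.~C. Eilbeck, and B. Leimkuhler,
Physica D \textbf{301--302}, 8 (2015).
\bibitem{BEL21} J. Baj\={a}rs, J.~C. Eilbeck, and B. Leimkuhler,
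2D mobile breather scattering in a hexagonal crystal lattice,
Phys. Rev. E \textbf{103}, 022212 (2021); arXiv:2007.12079.
\bibitem{KB26} F. Kozirevs and J. Baj\={a}rs, arXiv:2606.24923 (2026).
\bibitem{MA94} R.~S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{BPP10} D. Bambusi, S. Paleari, and T. Penati,
Appl. Anal. \textbf{89}, 1313 (2010); arXiv:0909.3467.
\bibitem{BW07} I.~A. Butt and J.~A.~D. Wattis,
J. Phys. A \textbf{40}, 1239 (2007).
\bibitem{WA20} J.~A.~D. Wattis and A.~S.~M. Alzaidi,
Physica D \textbf{401}, 132207 (2020).
\bibitem{MS02} R.~S. MacKay and J.-A. Sepulchre,
J. Phys. A \textbf{35}, 3985 (2002).
\bibitem{KS81} V.~I. Karpman and V.~V. Solov'ev, Physica D \textbf{3}, 487
(1981); K.~A. Gorshkov and L.~A. Ostrovsky, Physica D \textbf{3}, 428 (1981).
\bibitem{HL11} J. Holmer and Q. Lin, arXiv:1108.4859 (2011).
\bibitem{Mo24} A. Moutinho, arXiv:2403.12336 (2024).
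\bibitem{Al26} M.~O.~D. Alotaibi, Y.~O.~A. Abughnheim, L. Al Sakkaf, and
U. Al Khawaja, arXiv:2602.07762 (2026).
\bibitem{PV24} D. Pilod and F. Valet, Dynamics of the collision of two nearly
equal solitary waves for the Zakharov--Kuznetsov equation,
Commun. Math. Phys. \textbf{405} (2024).
\bibitem{We} M.~I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983);
SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{Kw89} M.~K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989);
S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai,
SIAM J. Math. Anal. \textbf{39}, 1070 (2007).
\bibitem{VK73} N.~G. Vakhitov and A.~A. Kolokolov,
Radiophys. Quantum Electron. \textbf{16}, 783 (1973).
\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed.
(AMS, Providence, 2001), Theorem 3.4 and Lemma 7.17.
\bibitem{Au97} S. Aubry, Physica D \textbf{103}, 201 (1997).
\bibitem{Ka50} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
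\end{thebibliography}

\end{document}
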